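\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Rpt}{\mathbb{R}_+^2}

\begin{document}

\title{A short route to E$_0$-dilations of commuting CP$_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shalit's theorem that two strongly commuting
CP$_0$-semigroups have a minimal E$_0$-dilation, with strong commutativity
understood as in the corrigendum to that theorem. There are two steps:
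{\bf 1:} the two-parameter product system is obtained as one inductive limit
over words in two kinds of letters; {\bf 2:} continuity is shown to be
automatic. The second step also shows that on a direct sum of type I factors,
in particular on $B(H)$, every commuting pair of CP$_0$-semigroups has a
minimal E$_0$-dilation.
\end{abstract}

\section{Introduction}

Throughout, $\cM$ is a von Neumann algebra on a separable Hilbert space $H$. By
a \emph{CP$_0$-semigroup} we mean a semigroup of normal unital completely
positive maps on $\cM$, starting at the identity, whose orbits are weakly
continuous. If the maps are multiplicative we speak of an
\emph{E$_0$-semigroup}. To dilate a CP$_0$-semigroup is to exhibit it as the
compression of an E$_0$-semigroup to a corner. With one parameter this can
always be done \cite{Bhat96,BS00,MS02,Arv03}, and it can be done for two
commuting maps \cite{Bhat98,S06}. For two continuous parameters the basic result
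is due to Shalit \cite[Theorem 6.6]{Sh08}, \cite{Sh10}.

\medskip\noindent
{\bf Theorem. }\emph{If $R$ and $S$ are strongly commuting CP$_0$-semigroups on
$\cM$, then $P_{(s,t)}=R_sS_t$ has a minimal E$_0$-dilation $(K,u,\cR,\alpha)$.
The space $K$ is separable, the central support of $uu^*$ is $I$, and
$\cR=B(K)$ when $\cM=B(H)$.}
\medskip

The hypothesis needs a comment. Definition 4.8 of \cite{Sh08} asks only that
$R_s$ and $S_t$ commute strongly for each pair $s,t$ separately. The proof there
passes to a limit over partitions (Proposition 4.10), which requires the
implementing unitaries to be compatible with refinement. Shalit therefore
withdrew that definition as too weak and added the compatibility to it; see
\cite{Sh10} and \cite[Section 2]{Sh11}. We use his corrected definition, and
prove the corrected theorem in full.

We also recover part of the uncorrected statement. When $\cM$ is a direct sum of
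type I factors, Theorem \ref{thm:atomic} gives a minimal E$_0$-dilation for
\emph{every} commuting pair. This includes the assertion about
$M_n(\mathbb{C})$ in \cite[Corollary 6.7]{Sh08}, whose proof used the withdrawn
definition. The problem for merely commuting semigroups is left open in
\cite{ShThesis}, and we have not found Theorem \ref{thm:atomic} in the
literature. For other algebras we do not decide whether the withdrawn hypothesis
suffices.

The proof in \cite{Sh08} goes through correspondences over $\cM'$, their
covariant representations, and regular unitary dilations, and it gets continuity
from separability and measurability. The closest work to ours is that of Shalit
and Skeide \cite{SS}, who use correspondences over $\cM$, as we do. They start
from the two one-parameter product systems, join them by a general theorem on
products of monoids, and do not treat continuity. Here the one-parameter systems
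are never formed, so no exchange maps between them have to be constructed, and
associativity is that of concatenation of words. The algebraic work is Lemma
\ref{lem:moves}, an instance of Newman's diamond argument \cite{New}. The
analytic work is the estimate in Lemma \ref{lem:regular}. The passage from a
product system with a unit to a semigroup of endomorphisms is due to Bhat and
Skeide \cite{BS00} (see \cite{SS} for general Ore monoids); we repeat its few
lines. The proof of the Theorem uses no earlier dilation theorem.

Section \ref{sec:pre} fixes the definitions. Section \ref{sec:rep} builds the
product system, and Section \ref{sec:dil} proves the Theorem. Section
\ref{sec:atomic}, on which the Theorem does not depend, removes strong
commutativity for sums of type I factors.

\section{Preliminaries}\label{sec:pre}

\subsection{$W^*$-correspondences}

Inner products are linear in the second variable. A \emph{correspondence} is a
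self-dual Hilbert $\cM$-module with a normal unital left action of $\cM$. Tensor
products and inductive limits of modules are always completed to self-dual
modules. A subset $D$ of a module $X$ is \emph{total} if $D\otimes H$ spans a
dense subspace of the Hilbert space $X\otimes_\cM H$. We use the following
standard facts \cite{Pas,BS00}.
\begin{itemize}
\item The adjointable operators $\cL(X)$ form a von Neumann algebra on
$X\otimes_\cM H$. For a correspondence $Y$, the map $b\mapsto b\otimes I$ is a
normal unital $*$-homomorphism $\cL(X)\to\cL(X\otimes Y)$.
\item Elementary tensors formed from total sets are total. A map that is defined
on a total set and preserves inner products extends uniquely to an isometric
module map, which is unitary if its range is total.
\end{itemize}

\subsection{CP-semigroups and E-dilations}

Let $R,S$ be commuting CP$_0$-semigroups and $P_{(s,t)}=R_sS_t$. The letters
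$\rho,\sigma,\tau$ denote points of $\Rpt$, which is ordered coordinatewise.
Given an isometry $u:H\to K$, we identify $H$ with $uH$ and $a\in\cM$ with
$uau^*$, and we write $p=uu^*$.

\begin{definition}
An \emph{algebraic dilation} of $P$ consists of a von Neumann algebra
$\cR\subseteq B(K)$ with $p\in\cR$ and $p\cR p=\cM$, and a semigroup
$\{\alpha_\tau\}_{\tau\in\Rpt}$ of normal unital $*$-endomorphisms of $\cR$,
with $\alpha_0={\rm id}$, such that
\begin{equation}\label{eq:dil}
p\,\alpha_\tau(b)\,p=P_\tau(pbp),\qquad b\in\cR,\ \tau\in\Rpt .
\end{equation}
It is an \emph{E$_0$-dilation} if every orbit $\tau\mapsto\alpha_\tau(b)$ is
weakly continuous. It is \emph{minimal} if
\begin{equation}\label{eq:gen}
\cR=W^*\Big(\bigcup\nolimits_{\tau}\alpha_\tau(\cM)\Big)
\end{equation}
and $q=I$ is the only projection $q\geq p$ in $\cR$ such that, for all $\tau$,
$\alpha_\tau(I-q)\leq I-q$ and $b\mapsto q\alpha_\tau(b)q$ is multiplicative on
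$q\cR q$.
\end{definition}

This is the minimality of \cite[Definition 2.7]{Sh08}. The stronger variant
\cite[Definition 2.8]{Sh08} asks for (\ref{eq:gen}) and that $p$ have central
support $I$; the Theorem provides both. Taking $b=p$ in (\ref{eq:dil}) gives
$\alpha_\tau(p)\geq p$, so the projections $\alpha_\tau(p)$ increase with
$\tau$.

For a semigroup $\beta$ over $\Rpt$ of normal contractions on a von Neumann
algebra, let $C(\beta)$ be the set of normal functionals $\omega$ with
$\|\omega\beta_\tau-\omega\|\to0$ as $\tau\to0$. It is a norm closed subspace,
invariant under composition with each $\beta_\sigma$. For $\omega\in C(\beta)$
the orbit $\tau\mapsto\omega\beta_\tau$ is norm continuous everywhere, since,
with $\rho=\min(\sigma,\tau)$,
\[
\|\omega\beta_\sigma-\omega\beta_\tau\|\leq
\|\omega\beta_{\sigma-\rho}-\omega\|+\|\omega\beta_{\tau-\rho}-\omega\| .
\]
A weakly continuous one-parameter semigroup on a Banach space is strongly
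continuous \cite[Theorem I.5.8]{EN}. Applying this to $R$ and $S$ on $\cM_*$,
and using
$\|\omega R_sS_t-\omega\|\leq\|\omega R_s-\omega\|+\|\omega S_t-\omega\|$, we
get
\begin{equation}\label{eq:CP}
C(P)=\cM_* .
\end{equation}

\subsection{Strongly commuting CP-semigroups}

Let $E_s=\cM\otimes_{R_s}\cM$ be the GNS correspondence of $R_s$ and
$\xi_s=I\otimes I$. Thus $\cM\xi_s\cM$ is total and
$\langle\xi_s,a\xi_s\rangle=R_s(a)$. Define $(F_t,\eta_t)$ from $S_t$ in the
same way. The semigroup law gives isometric bimodule maps
\[
e_{s,s'}:E_{s+s'}\to E_s\otimes E_{s'},\qquad
f_{t,t'}:F_{t+t'}\to F_t\otimes F_{t'},
\]
determined by $\xi_{s+s'}\mapsto\xi_s\otimes\xi_{s'}$ and
$\eta_{t+t'}\mapsto\eta_t\otimes\eta_{t'}$.

\begin{definition}[\cite{Sh10,Sh11}]
$R$ and $S$ \emph{commute strongly} if there are unitary bimodule maps
$v_{s,t}:E_s\otimes F_t\to F_t\otimes E_s$ with
$v_{s,t}(\xi_s\otimes\eta_t)=\eta_t\otimes\xi_s$ and
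\begin{equation}\label{eq:SC}
\begin{aligned}
(I\otimes e_{s,s'})\,v_{s+s',t}
 &=(v_{s,t}\otimes I)(I\otimes v_{s',t})(e_{s,s'}\otimes I),\\
(f_{t,t'}\otimes I)\,v_{s,t+t'}
 &=(I\otimes v_{s,t'})(v_{s,t}\otimes I)(I\otimes f_{t,t'}).
\end{aligned}
\end{equation}
\end{definition}

In \cite{Sh08,Sh11} the correspondence $E_s\otimes F_t$ is written
$\cM\otimes_{R_s}\cM\otimes_{S_t}\cM$. The identities (\ref{eq:SC}) are the two
diagrams added by the correction.

\section{Representing strongly commuting CP$_0$-semigroups}\label{sec:rep}

Assume that $R$ and $S$ commute strongly. A \emph{word} $\gamma$ is a finite
string of letters $E_s$ and $F_t$ with $s,t>0$. Let $X_\gamma$ be the tensor
product of its letters, and $\Omega_\gamma\in X_\gamma$ the tensor product of
the corresponding vectors $\xi_s,\eta_t$. For the empty word these are $\cM$ and
$I$. Read from left to right, the subscripts of the $E$'s partition an interval
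$[0,s]$ and those of the $F$'s partition an interval $[0,t]$. We call this pair
of partitions the \emph{type} of $\gamma$, and $(s,t)$ its \emph{degree}.

Two kinds of \emph{moves} may be made inside a word.
\begin{itemize}
\item A \emph{flip} replaces $E_sF_t$ by $F_tE_s$ (forward), or the reverse
(backward). It acts by $v_{s,t}$ or $v_{s,t}^{-1}$.
\item A \emph{split} replaces $E_{s+s'}$ by $E_sE_{s'}$, or $F_{t+t'}$ by
$F_tF_{t'}$. It acts by $e_{s,s'}$ or $f_{t,t'}$.
\end{itemize}
On the other letters a move acts as the identity. Write $\gamma\preceq\delta$ if
some sequence of moves leads from $\gamma$ to $\delta$. Such a sequence induces
an isometric bimodule map $X_\gamma\to X_\delta$ that takes $\Omega_\gamma$ to
$\Omega_\delta$.

\begin{lemma}\label{lem:moves}
This map depends only on $\gamma$ and $\delta$.
\end{lemma}

\begin{proof}
Consider flips first. Forward flips, continued as long as possible, lead from
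$\gamma$ to the word of the same type that has all its $F$'s on the left. The
resulting unitary $U_\gamma$ is independent of the choices made, by induction on
the number of pairs consisting of an $E$ and an $F$ somewhere to its right.
Indeed, two different first flips involve disjoint pairs of letters, so each can
be followed by the other with the same result, and the induction hypothesis
applies after either of them. It follows that a single flip from $\gamma$ to
$\delta$, forward or backward, induces $U_\delta^{-1}U_\gamma$. Hence so does
any sequence of flips from $\gamma$ to $\delta$.

By (\ref{eq:SC}), a forward flip followed by a split of one of the flipped
letters equals a split followed by two flips. Multiplying (\ref{eq:SC}) by the
inverses of the flips gives the same for a backward flip. A split of any other
letter commutes with the flip. So we can bring the splits to the front, one at a
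time, without changing the induced map. The word reached after the splits is
$\gamma$ subdivided according to the type of $\delta$. In whatever order they
are made, the splits induce the bimodule map that replaces each $\xi_s$ by the
appropriate $\xi_{s_1}\otimes\cdots\otimes\xi_{s_k}$, and likewise each
$\eta_t$. The remaining flips are covered by the first paragraph.
\end{proof}

Any two words of degree $\tau$ can be split to a common type, and words of equal
type are connected by flips. So these words are directed by $\preceq$, and by
the lemma we may form the correspondence
\[
X(\tau)=\varinjlim\,\{X_\gamma:\deg\gamma=\tau\}.
\]
Let $\Omega_\tau\in X(\tau)$ be the common image of the vectors
$\Omega_\gamma$.

\begin{proposition}\label{prop:ps}
Concatenation of words gives associative identifications of correspondences
$X(\sigma)\otimes X(\tau)=X(\sigma+\tau)$, and
\[
\Omega_\sigma\otimes\Omega_\tau=\Omega_{\sigma+\tau},\qquad
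\langle\Omega_\tau,a\Omega_\tau\rangle=P_\tau(a)\quad(a\in\cM).
\]
\end{proposition}

\begin{proof}
A move in $\gamma$ or in $\delta$ is a move in $\gamma\delta$. Therefore the
equalities $X_\gamma\otimes X_\delta=X_{\gamma\delta}$ define an isometric
bimodule map $X(\sigma)\otimes X(\tau)\to X(\sigma+\tau)$. It is onto, because
at most two splits and some flips turn any word of degree $\sigma+\tau$ into a
word of degree $\sigma$ followed by one of degree $\tau$. Associativity and the
two formulas hold already in the spaces $X_\gamma$.
\end{proof}

\section{E$_0$-dilation of a strongly commuting pair}\label{sec:dil}

\subsection{Continuity of dilations}

In this subsection $R$ and $S$ need only commute, and $(K,u,\cR,\alpha)$ is any
algebraic dilation of $P$. As in one-parameter continuity proofs (compare
\cite{BS00}), the aim is to let $P$ carry the estimates. A \emph{monomial} is a
product $\alpha_{\tau_n}(a_n)\cdots\alpha_{\tau_1}(a_1)$ with $n\geq0$ and
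$a_i\in\cM$.

\begin{lemma}\label{lem:regular}
If $y$ is a monomial and $h\in H$, then $\alpha_\tau(y)h\to yh$ in norm as
$\tau\to0$.
\end{lemma}

\begin{proof}
This is clear for $y=I$. Assume it for $y$, and let $a\in\cM$, $\sigma\in\Rpt$.
Since $\alpha_\tau(a)-a=(\alpha_\tau(a)-a)p+\alpha_\tau(a)(\alpha_\tau(p)-p)$,
\begin{align*}
\|\alpha_\tau(\alpha_\sigma(a)y)h-\alpha_\sigma(a)yh\|
\leq{}&\|a\|\,\|\alpha_\tau(y)h-yh\|
+\|\alpha_\sigma\big((\alpha_\tau(a)-a)p\big)yh\|\\
&+\|a\|\,\|\alpha_\sigma\big(\alpha_\tau(p)-p\big)yh\| .
\end{align*}
The first term tends to $0$ by assumption. By (\ref{eq:dil}), the square of the
second is
\[
\big\langle yh,\ \alpha_\sigma\big(P_\tau(a^*a)-P_\tau(a^*)a-a^*P_\tau(a)+a^*a\big)yh\big\rangle ,
\]
which tends to $0$ because $\alpha_\sigma$ is normal. The third term vanishes if
$yh\in\alpha_\sigma(p)K$. This settles the monomials with
$\tau_1\leq\cdots\leq\tau_n$, which are the only ones that the Theorem requires.

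For the third term in general, put $\rho_n=(1/n,1/n)$ and let $d$ be the limit
of the decreasing projections $\alpha_{\rho_n}(p)-p$. By monotonicity of
$\alpha_\tau(p)$ it is enough to show that $\alpha_\sigma(d)yh=0$. We have
$\alpha_{\rho_n}(d)\leq\alpha_{\rho_{n-1}}(p)-\alpha_{\rho_n}(p)$, so the
projections $\alpha_{\sigma+\rho_n}(d)$, $n\geq2$, are mutually orthogonal and
tend strongly to $0$. With $b=\alpha_\sigma(d)y$ this gives
\[
\|\alpha_{\rho_n}(b)h\|\leq\|\alpha_{\rho_n}(y)h-yh\|
+\|\alpha_{\sigma+\rho_n}(d)yh\|\longrightarrow0 .
\]
But $\|\alpha_{\rho_n}(b)h\|^2=\langle h,P_{\rho_n}(pb^*bp)h\rangle\to\|bh\|^2$.
Thus $bh=0$.
\end{proof}

\begin{proposition}\label{prop:cont}
Suppose that (\ref{eq:gen}) holds, and let $L$ be the closed span of $\cR H$.
Suppose also that, for $b\in\cR$,
\begin{equation}\label{eq:sep}
\alpha_\tau(b)L=0\ \text{ for all }\tau\quad\Longrightarrow\quad b=0
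\end{equation}
(which is automatic if $L=K$). Then the dilation is a minimal E$_0$-dilation,
and $L$ and $\cR_*$ are separable.
\end{proposition}

\begin{proof}
\emph{Continuity.} Let $y,y'$ be monomials and $h,h'\in H$. By Lemma
\ref{lem:regular}, (\ref{eq:dil}) and (\ref{eq:CP}), as $\tau\to0$,
\begin{align*}
\langle y'h',\alpha_\tau(b)yh\rangle
&=\langle h',\alpha_\tau(y'^*by)h\rangle+o(1)\\
&=\langle h',P_\tau(py'^*byp)h\rangle+o(1)
=\langle y'h',byh\rangle+o(1),
\end{align*}
uniformly for $b$ in the unit ball of $\cR$. The vectors $yh$ span a dense
subspace of $L$. So $C(\alpha)$ contains all the functionals
\begin{equation}\label{eq:fun}
b\mapsto\langle k',\alpha_\sigma(b)k\rangle,\qquad k,k'\in L,\ \sigma\in\Rpt .
\end{equation}
These separate the points of $\cR$, by (\ref{eq:sep}) and the invariance of $L$
under $\cR$, so their span is dense in $\cR_*$. Hence $C(\alpha)=\cR_*$, and
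$\alpha$ is an E$_0$-semigroup.

\emph{Separability.} As
$\|\alpha_\tau(a)k\|^2=\langle k,\alpha_\tau(a^*a)k\rangle$, the orbits are
strongly continuous. So in spanning $L$ by the vectors $yh$ we may take the
$\tau_i$ rational, the $a_i$ in a countable strongly dense subset of the unit
ball of $\cM$, and $h$ in a countable dense subset of $H$. Then countably many
of the functionals (\ref{eq:fun}) span a dense subspace of $\cR_*$.

\emph{Minimality} (compare \cite[Section 8.9]{Arv03}). Let $q$ be as in the
definition. For $a\in\cM\subseteq q\cR q$, multiplicativity gives
$q\alpha_\tau(a)^*(I-q)\alpha_\tau(a)q=0$. So $qK$ is invariant under every
$\alpha_\tau(\cM)$, and therefore contains $L$. Now $\alpha_\tau(I-q)\leq I-q$
shows that $\alpha_\tau(I-q)L=0$ for all $\tau$, and $q=I$ by (\ref{eq:sep}).
\end{proof}

\subsection{The existence of an E$_0$-dilation}

\begin{proof}[Proof of the Theorem]
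{\bf Step 1: An algebraic dilation.} Let $X$ be the inductive limit of the right
modules $X(\tau)$ under the isometries $x\mapsto\Omega_\sigma\otimes x$ from
$X(\tau)$ to $X(\sigma+\tau)$. Let $\Omega\in X$ be the common image of the
$\Omega_\tau$. Letting $\sigma$ grow in Proposition \ref{prop:ps} gives
associative identifications
\[
X\otimes X(\tau)=X ,
\]
under which $\Omega\otimes x$ is the image of $x\in X(\tau)$ in $X$. Hence
$\alpha_\tau(b)=b\otimes I_{X(\tau)}$ defines a semigroup of normal unital
$*$-endomorphisms of $\cL(X)$. Put $K=X\otimes_\cM H$ and $uh=\Omega\otimes h$.
Then $u^*bu=\langle\Omega,b\Omega\rangle\in\cM$ for $b\in\cL(X)$, and $uau^*$ is
the operator $x\mapsto\Omega a\langle\Omega,x\rangle$ in $\cL(X)$. So
$p\cL(X)p=\cM$, and (\ref{eq:dil}) is the identity
\[
\langle\Omega,\alpha_\tau(b)\Omega\rangle
=\langle\Omega\otimes\Omega_\tau,\,b\Omega\otimes\Omega_\tau\rangle
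=P_\tau(\langle\Omega,b\Omega\rangle).
\]

{\bf Step 2: Monomials span $K$.} For $a\in\cM$ and $x\in X(\tau)$ we have
$\alpha_\tau(a)(\Omega\otimes x)=\Omega a\otimes x=\Omega\otimes ax$. Take a
word whose letters, read from the right, have distinguished vectors
$\zeta_1,\ldots,\zeta_n$, and let $\tau_i$ be the degree of its rightmost $i$
letters. Induction on $n$ gives
\[
\Omega\otimes a_n\zeta_n\otimes\cdots\otimes a_1\zeta_1\otimes h
=\alpha_{\tau_n}(a_n)\cdots\alpha_{\tau_1}(a_1)h .
\]
The vectors on the left span a dense subspace of $K$.

{\bf Step 3: Conclusion.} Define $\cR\subseteq\cL(X)$ by (\ref{eq:gen}) and
restrict $\alpha$ to it. By Step 2, $\cR H$ spans a dense subspace of $K$, which
says that $p$ has central support $I$. By Proposition \ref{prop:cont}, the
dilation is a minimal E$_0$-dilation and $K$ is separable. If $\cM=B(H)$, then
$\cR$ contains $yay'^*$ for all monomials $y,y'$ and all rank one $a\in B(H)$.
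It therefore contains the compact operators on $K$, and $\cR=B(K)$.
\end{proof}

\section{E$_0$-dilation without strong commutation}\label{sec:atomic}

Since continuity is automatic, we can afford a construction that ignores it.
Passing from discrete to continuous dilations is an old idea: see \cite{Ptak}
for pairs of contraction semigroups, and \cite{CJSZ} for ultraproducts of
one-parameter Markov dilations. The discrete input is the following theorem of
Solel \cite[Section 5]{S06}, due to Bhat \cite{Bhat98} for $B(H)$.

\begin{quote}
\emph{If $\Phi_1,\Phi_2$ are commuting normal contractive completely positive
maps on $\cM$, then there are a von Neumann algebra $\cN$ with a corner
$p\cN p=\cM$ and commuting normal $*$-endomorphisms $\beta_1,\beta_2$ of $\cN$
such that $p\beta_i(b)p=\Phi_i(pbp)$ for $b\in\cN$ and $i=1,2$.}
\end{quote}

\begin{theorem}\label{thm:atomic}
Let $\cM$ be a direct sum of type I factors, and let $R,S$ be commuting
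CP$_0$-semigroups on $\cM$. Then $P$ has a minimal E$_0$-dilation on a separable
Hilbert space.
\end{theorem}

\begin{proof}
{\bf Step 1: An ultraproduct.} Applied to $R_{1/n}$ and $S_{1/n}$, Solel's
theorem gives algebras $\cN_n$ with corners $p_n\cN_np_n=\cM$, and semigroups of
$*$-endomorphisms $\{\beta^{(n)}_m\}_{m\in\mathbb{N}^2}$ with
$p_n\beta^{(n)}_m(b)p_n=P_{m/n}(p_nbp_n)$.

By Dirichlet's theorem on simultaneous approximation, for real $t_1,\ldots,t_k$
and $\varepsilon>0$ there are infinitely many $n$ with
${\rm dist}(nt_i,\mathbb{Z})<\varepsilon$ for all $i$. So there is a free
ultrafilter $\cU$ along which ${\rm dist}(nt,\mathbb{Z})\to0$ for every real
$t$. Let $m_n(\tau)\in\mathbb{N}^2$ be a lattice point nearest to $n\tau$. Then
$m_n(\tau)/n\to\tau$, and for fixed $\sigma,\tau$ the equality
$m_n(\sigma+\tau)=m_n(\sigma)+m_n(\tau)$ holds on a set in $\cU$.

Let $\cA$ be the $C^*$-algebra of bounded sequences $b_n\in\cN_n$, modulo those
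with $\lim_\cU\|b_n\|=0$. Define
\[
\theta_\tau\big((b_n)\big)=\big(\beta^{(n)}_{m_n(\tau)}(b_n)\big),\qquad
\mathbb{E}\big((b_n)\big)=\text{weak$^*$-}\lim\nolimits_\cU\,p_nb_np_n\in\cM .
\]
Then $\theta$ is a semigroup of $*$-endomorphisms of $\cA$ over $\Rpt$. By
(\ref{eq:CP}), $\omega P_{m_n(\tau)/n}\to\omega P_\tau$ in norm for each
$\omega\in\cM_*$, so $\mathbb{E}\theta_\tau=P_\tau\mathbb{E}$.

{\bf Step 2: The corner.} Choose projections $e_k\uparrow I$ in $\cM$ with
$e_k\cM e_k$ finite dimensional. The norm closure $\cK$ of
$\bigcup_ke_k\cM e_k$ is the $c_0$-sum of the algebras of compact operators of
the factors, so $\cK^{**}=\cM$. Embed $\cK$ in $\cA$ by constant sequences. In
finite dimensions weak$^*$ limits are norm limits, whence
\begin{equation}\label{eq:corner}
e_kbe_k=e_k\mathbb{E}(b)e_k,\qquad b\in\cA .
\end{equation}
Let $p=\sup_ke_k$ in $\cA^{**}$. The corner $p\cA^{**}p$ is the weak$^*$ closure
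of $\bigcup_ke_k\cA e_k$, hence of $\cK$, and so it is canonically
$\cK^{**}=\cM$. With this identification (\ref{eq:corner}) gives
$pbp=\mathbb{E}(b)$ for $b\in\cA$. Extend each $\theta_\tau$ normally to
$\cA^{**}$. Then $p\theta_\tau(b)p=P_\tau(pbp)$ holds on $\cA$ by Step 1, and on
$\cA^{**}$ by normality. In particular $\theta_\tau(p)$ increases with $\tau$.

{\bf Step 3: Cutting down.} Let $\cN$ be the weak$^*$ closed algebra generated
by the $\theta_\tau(\cM)$. Its unit is $\sup_\tau\theta_\tau(p)$, so $\theta$
restricts to a unital semigroup on $\cN$. The set
\[
J=\{b\in\cN:\ \theta_\tau(b)yp=0\text{ for all }\tau\in\Rpt,\ y\in\cN\}
\]
is a weak$^*$ closed, $\theta$-invariant, two-sided ideal with $Jp=0$. Let
$\alpha$ be the semigroup induced on $\cR=\cN/J$. We still have $p\cR p=\cM$,
(\ref{eq:dil}) and (\ref{eq:gen}).

Let $z$ be the central support of $p$ in $\cR$. The algebra $z\cR$ acts
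faithfully on $L=\cR p\otimes_\cM H$, and $pL=H$. Let $K$ be the direct sum of
$L$ and the space of a faithful normal representation of $(I-z)\cR$. This gives
an algebraic dilation. It satisfies (\ref{eq:sep}), because
$\theta_\tau(b)yp\in J$ forces $\theta_\tau(b)yp=0$. By Proposition
\ref{prop:cont} it is a minimal E$_0$-dilation. Since $L$ and $\cR_*$ are
separable, $K$ can be chosen separable.
\end{proof}

\section{Prospects for further results}

Two questions remain for pairs that do not satisfy (\ref{eq:SC}). First, we have
not shown that the dilation in Theorem \ref{thm:atomic} can be chosen with $p$
of central support $I$, so for $\cM=B(H)$ we do not claim that $\cR=B(K)$.
Second, the assumption on $\cM$ enters only in Step 2 of that proof, where weak
limits are turned into norm limits. For general $\cM$, any other construction of
an algebraic dilation would suffice: Step 3 and Proposition \ref{prop:cont}
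would turn it into a minimal E$_0$-dilation.

\end{document}
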